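\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}

\title[]{Flexibility of regular coisotropic submanifolds\\ of contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

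\begin{document}

\begin{abstract}
The small deformations of a regular coisotropic submanifold solve a non-linear equation which can be obstructed.
We show that the existence of such submanifolds is nevertheless governed by an $h$-principle.
In every contact manifold of dimension $2n+1$, tight or not, and in every codimension $3\le k\le n-1$, a formal coisotropic embedding of a closed manifold is homotopic to a regular coisotropic embedding exactly when the almost precontact structure it induces is homotopic to a precontact structure.
The homotopy can be taken $C^0$-small.
In particular, every embedding smoothly isotopic to such a coisotropic embedding is a $C^0$-limit of regular coisotropic embeddings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In symplectic geometry, compact Lagrangian submanifolds obey constraints which homotopy theory does not detect.
For instance, none of them is simply connected in $\bbC^n$~\cite{Gr85}, and under mild hypotheses a smooth embedding which is a $C^0$-limit of Lagrangian embeddings is Lagrangian~\cite{LS}.
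For coisotropic submanifolds even the local theory is delicate, since their deformations are controlled by an $L_\infty$-algebra and can be obstructed~\cite{OP,Za}.

In contact geometry the two extreme cases are flexible.
Every hypersurface is coisotropic, and in dimension at least five every formal Legendrian embedding is homotopic to a Legendrian one~\cite{Mu}.
Between them lie the \emph{regular} coisotropic submanifolds, i.e.~those transverse to the contact distribution.
Their deformation problem is again controlled by an $L_\infty$-algebra~\cite{LOTV}.
Tortorella~\cite{To} showed that it can be obstructed, and that the compact integral ones, whose characteristic foliation is a fibration, are rigid under integral deformations.
Geudens and Tortorella~\cite{GT} extended this rigidity to deformations with fixed characteristic foliation.
These results describe the space of coisotropic submanifolds near one of its points.
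They leave open which isotopy classes of submanifolds contain such a point at all.
In overtwisted manifolds this can be approached through~\cite{BEM}; see~\cite{CP} for submanifolds which are only required to be transverse to the contact distribution.
In tight manifolds there are special constructions, such as Mori's $3$-sphere in $\bbS^5$ foliated by Legendrian surfaces~\cite{Mo}, but we know of no general existence theorem.

This paper answers the question in codimension $3\le k\le n-1$, for an arbitrary contact manifold $M$ of dimension $2n+1$.
If an embedding $f\colon S\to M$ is isotopic to a regular coisotropic one, two things must happen.
Its differential must be homotopic to a bundle monomorphism with regular coisotropic image, and the almost precontact structure induced by this monomorphism must be homotopic to a precontact structure on $S$.
We prove that, for $S$ closed, these conditions are sufficient, and that the coisotropic embedding can be found in the given formal class and arbitrarily $C^0$-close to $f$ (Theorem~\ref{thm:main}).
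Thus, in this range, existence depends only on the homotopy class of the almost contact structure of $M$ (Corollary~\ref{cor:independence}).
Moreover \emph{every} section of a tubular neighborhood of a closed regular coisotropic submanifold is a $C^0$-limit of coisotropic embeddings, so the obstructions of deformation theory leave no trace in the $C^0$-topology (Corollary~\ref{cor:density}).
The precontact structure of $S$ cannot be prescribed (Remark~\ref{rem:integral}).
We do not treat the codimensions $1$, $2$ and $n$, nor classification up to contact isotopy.

The proof has two halves.
First we perturb $S$, inside its contact thickening, so that it is \emph{not} coisotropic on the cores of the cells of a fine decomposition.
A neighborhood of the perturbed submanifold is flexible and can be embedded in $M$.
This half adapts Gromov's method for isocontact embeddings~\cite{Gr86,EM}.
Then we find a coisotropic submanifold in an arbitrarily thin neighborhood of the perturbed one, by concentrating the failure of coisotropy in small holes and filling them.
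Filling holes by Reeb components and commutators is Thurston's idea for abstract foliations~\cite{Th}, and the algebraic input is Rybicki's perfectness theorem~\cite{Ry}.
The new point is that the filling can be \emph{embedded} as a coisotropic submanifold, with control on its size.
It uses a hypersurface plug with a sink, in the spirit of the folds of~\cite{HH}.

\subsection{Organization of the paper}
Section~\ref{sec:formal} sets up the formal notions and proves the flexibility of thin subsets.
Section~\ref{sec:holes} constructs the embedded fillings and uses them to approximate non-coisotropic graphs.
Section~\ref{sec:existence} combines the two to obtain Theorem~\ref{thm:main}, and draws its consequences.

\section{Formal coisotropic embeddings}
\label{sec:formal}

An \emph{almost precontact structure of class $q=2m+1$} on a manifold $S$ is a hyperplane distribution $C$ together with a form $\omega\in\Gamma(\wedge^2C^*\otimes TS/C)$ of constant rank $2m$.
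It is \emph{precontact} if $\omega$ is the curvature of $C$, and then $\ker\omega$ integrates to the characteristic foliation.
For $q=\dim S$ we get (almost) contact structures.
Every path of almost precontact structures is induced by a path of automorphisms of $TS$.

Let $(M,\xi)$ be a contact manifold of dimension $2n+1$.
A subspace $\Pi\subset T_xM$ of codimension $k$ is \emph{regular coisotropic} if $\Pi\not\subset\xi$ and $\Pi\cap\xi$ is coisotropic in $\xi$.
The last condition means that the curvature has on $\Pi\cap\xi$ its least possible rank $2(n-k)$.
So a regular coisotropic submanifold of codimension $k$ is precontact of class $2(n-k)+1$, with $k$-dimensional leaves.
Conversely, every precontact manifold is a regular coisotropic submanifold of a \emph{contact thickening}, which is unique as a germ~\cite{Lo}.
For a manifold $D$ and a manifold $V$ with contact form $\alpha$, we write
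\[
V_D:=(T^*D\times V,\ \alpha+p\cdot dx).
\]
This is the thickening of its zero section $D\times V$.
We set $\lambda_0:=\frac12\sum(x_jdy_j-y_jdx_j)$ on $\bbC^m$, and equip $\bbR^q=\bbC^m\times\bbR$ with $\alpha_0:=dz+\lambda_0$.
Every regular coisotropic submanifold is locally the zero section of $(\bbR^q)_{\bbR^k}$.

A \emph{formal coisotropic embedding} is an embedding $f\colon S\to M$ together with a path of bundle monomorphisms $F_s\colon TS\to f^*TM$, such that $F_0=df$ and $F_1$ has regular coisotropic image.
It \emph{induces} on $S$ the almost precontact structure pulled back by $F_1$.
A regular coisotropic embedding is regarded as a formal one through the constant path.

The following device keeps track of formal data.
A \emph{polarization} of a submanifold $N\subset M$ is an isotropic subbundle $I\subset\xi|_N$ such that $TM|_N=TN\oplus I$.
By linear algebra, three spaces are contractible: the complements of a given isotropic $I$, the regular coisotropic ones among them, and the polarizations of a given regular coisotropic subspace.
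Hence a polarization makes $N\hookrightarrow M$ into a formal coisotropic embedding, uniquely up to a contractible choice.
If $N$ is regular coisotropic, every polarization gives the class of the constant path.
A \emph{polarized isotopy}, i.e.~an isotopy of $N$ with a path of polarizations, gives a homotopy of formal coisotropic embeddings.

\subsection{Flexibility of thin subsets}

Let $(U,\xi_0)$ be a contact manifold of dimension $2n+1$.
A \emph{formal contact embedding} of $U$ in $M$ is an embedding $f\colon U\to M$ together with a path $J_s$ of almost contact structures from $\xi_0$ to $f^*\xi$.
It is \emph{holonomic} on an open set if $J_s=\xi_0$ there for all $s$.
Lifting $J_s$ to bundle automorphisms, we see that it turns any polarized submanifold of $U$ into a formal coisotropic embedding in $M$.
If $g_s$ is a diffeotopy of $U$, then $(f,J_s)$ is homotopic to $(f\circ g_1,g_s^*J_s)$ through the pairs $(f\circ g_t,g_{ts}^*J_s)$.
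We call this operation \emph{straightening by $g_s$}.

We use two standard consequences of holonomic approximation.
Both hold relative to a neighborhood of a closed set near which the data are already as required.
\begin{enumerate}
\item[(H1)] Let $X\subset U$ be a compact polyhedron of positive codimension.
A path of almost contact structures whose endpoints are contact is homotopic, with fixed endpoints and with support near $X$, to a path which is contact near $X$~\cite[Sections~7.2 and~10.3]{EM}.
\item[(H2)] Let $X$ be a compact polyhedron of positive codimension in a submanifold $Y\subset U$, and let $G_s\subset TU|_Y$ be a path of subbundles with $G_0=TY$.
There is an arbitrarily $C^0$-small isotopy $j_s$ of $Y$ such that $dj_s(TY)$ is arbitrarily close to $G_s$ near $X$ (\cite[Theorem~4.4.1]{EM}, and~\cite[Section~2.2]{EM09} for the relative version).
\end{enumerate}

\begin{lemma}
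\label{lem:moser}
Let $X$ be a compact subset of a submanifold $Y\subset U$.
Let $\alpha_s$ be contact forms near $X$ whose restriction to $TY$ does not depend on $s$.
There is an isotopy $k_s$ of a neighborhood of $X$, fixing $Y$ pointwise, such that $k_s^*\ker\alpha_s=\ker\alpha_0$.
The construction is relative and depends smoothly on parameters.
\end{lemma}

\begin{proof}
As $\dot\alpha_s$ vanishes on $TY$, there is a function $h_s$, linear on the fibers of a tubular neighborhood of $Y$, with $dh_s=-\dot\alpha_s$ along $Y$.
Define $Z_s$ by $\alpha_s(Z_s)=h_s$ and $\iota_{Z_s}d\alpha_s=-\dot\alpha_s-dh_s$ on $\ker\alpha_s$.
Then $Z_s$ vanishes on $Y$, and $\mathcal L_{Z_s}\alpha_s+\dot\alpha_s$ is a multiple of $\alpha_s$.
Let $k_s$ be its flow.
\end{proof}

Call $X\subset U$ \emph{thin} if it is a compact polyhedron of positive codimension in a contact submanifold $Y\subset U$ of codimension $2$.
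We require $\xi_0$ to be co-oriented along $Y$, and the conformal symplectic normal bundle of $Y$ to be trivial.

\begin{proposition}
\label{prop:thin}
Let $(f,J_s)$ be a formal contact embedding which is holonomic near a closed set $E$, and let $X$ be thin.
Then $(f,J_s)$ is homotopic to a formal contact embedding which is holonomic near $E\cup X$.
The homotopy is stationary near $E$ and outside an arbitrarily small neighborhood of $X$, and it changes $f$ by precomposition with a diffeotopy supported in this neighborhood.
\end{proposition}

\begin{proof}
Enlarging $E$, assume that $E\cap X$ is a subpolyhedron.
All choices below are stationary near $E$.
All the isotopies move $X$ arbitrarily little, so they extend to diffeotopies with the required support.

By (H1) we may assume that $J_s=\ker\alpha_s$ is contact near $X$.
Transport $TY$ by a path of bundle automorphisms carrying $J_0$ to $J_s$.
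We get subbundles $G_s$ on which $\alpha_s\wedge(d\alpha_s)^{n-1}\neq0$.
This condition is open.
So, after straightening by an isotopy given by (H2), $\beta_s:=\alpha_s|_{TY}$ is a contact form near $X$ for every $s$.

Identify a neighborhood of $X$ with an open subset of $Y\times\bbC$ so that $\xi_0=\ker(\beta_0+\lambda_0)$.
Starting from this identification, choose tubular neighborhoods $e_s$ of $Y$ tangent to symplectic trivializations of the normal bundles of $Y$ for $\alpha_s$.
The linear interpolation between $\beta_s+\lambda_0$ and $e_s^*\alpha_s$ is contact near $X$, and its restriction to $TY$ is constant.
By Lemma~\ref{lem:moser} with parameter $s$, a second straightening gives $J_s=\ker(\beta_s+\lambda_0)$ near $X$.

Subdivide $[0,1]$ finely.
Using a fixed partition of unity, write each increment of $\beta_s$ near $X$ as a finite sum of $C^1$-small terms $u\,dg$, where $g$ is a coordinate function.
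Let $\chi$ be a fixed cutoff, vanishing near $E$ and equal to $1$ on the supports of all the $u$.
For $u\neq0$ and $c=2\max|u|$ we have
\[
u\,dg=(\chi\sqrt{c+u})^2dg+(\chi\sqrt c)^2d(-g),
\]
and both summands are $C^1$-small.
Hence, after a homotopy through contact forms with fixed endpoints, $\beta_s$ is a concatenation of finitely many paths $\beta+s^2\rho^2dg$, $s\in[0,1]$.

For such a path and $N>0$, put
\[
j_s(y):=\bigl(y,\ s\sqrt{2/N}\,\rho(y)\,e^{-iNg(y)}\bigr)\in Y\times\bbC .
\]
Then $j_s^*(\beta+s^2\rho^2dg+\lambda_0)=\beta$.
Extend $j_s$ by translations of $\bbC$ and apply Lemma~\ref{lem:moser}.
We obtain an isotopy $k_s$ of a neighborhood of $X$, with $k_s|_Y=j_s$, which pulls $\ker(\beta+s^2\rho^2dg+\lambda_0)$ back to $\ker(\beta+\lambda_0)$.
For large $N$, the sets $k_s(X)$ lie in any given neighborhood of $X$.
Construct these isotopies from the last path to the first, shrinking domains, so that each takes values in the domain of the following one.
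Performed in their natural order, they give an isotopy which pulls $J_s$ back to $\xi_0$ near $X$.
Straighten by it.
\end{proof}

\section{Filling holes in coisotropic graphs}
\label{sec:holes}

Let $V$ be a manifold of dimension $q=2m+1\ge3$ with a contact form $\alpha$.
Denote by $X_h$ the contact vector field with $\alpha(X_h)=h$.
For a contact embedding $\psi$ with conformal factor $e^\kappa$, set $\psi_*h:=(e^\kappa h)\circ\psi^{-1}$.
Such a $\psi\colon V\to V'$ lifts to a contact embedding $V_D\to V'_D$, which multiplies $p$ by $e^\kappa$.

Let $D$ be a surface.
A \emph{connection} on $D$ is a $1$-form $A$ on $D$ with values in the functions on $V$ supported in some fixed compact set.
Its graph $\Gamma(A)=\{p=A_x(v)\}\subset V_D$ carries the \emph{vertical polarization}, tangent to the fibers of $T^*D$.
A \emph{filling} of $A$ is a compactly supported diffeotopy of $V_D$ which takes $\Gamma(A)$ to a regular coisotropic submanifold, together with polarizations of the moving submanifold.
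These are required to be vertical at time $0$ and outside a compact set, which we count as part of the support.
If $A-A'$ has compact support, the graphs of the linear interpolation give a polarized isotopy, so $A$ has a filling iff $A'$ does.

Let $g_x$, $x\in D$, be a smooth family of co-orientation preserving contactomorphisms of $V$, supported in a fixed compact set and with conformal factors $e^\kappa$.
The \emph{gauge transformation}
\begin{equation}
\label{eq:gauge}
(x,p,v)\longmapsto\bigl(x,\ e^\kappa p-\alpha(\partial_xg_x(v)),\ g_x(v)\bigr)
\end{equation}
multiplies the contact form of $V_D$ by $e^\kappa$.
It takes graphs to graphs and fillings to fillings.
In particular, $\Gamma(A)$ is regular coisotropic wherever $A$ is locally a gauge transform of $0$.

Let $\calP(V):=C^\infty_c((0,1)\times V)$.
For $h\in\calP(V)$, let $\varphi^h_\theta$ be the flow of $-X_{h_\theta}$.
Then $\calP(V)$ is a group under $h\#h':=h+\varphi^h_*h'$, which corresponds to the composition of flows.
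Its quotient by homotopy of the flows with fixed endpoints is the universal cover $\calG(V)$ of the identity component of the group of compactly supported contactomorphisms.
Fix a smooth function $\rho\colon(0,1)\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$.
On the open unit square, with coordinates $(\theta,r)$, put
\[
A(h_0,h_1):=\bigl((1-\rho(r))h_0+\rho(r)h_1\bigr)d\theta .
\]
We write $h_0\sim h_1$ if $A(h_0,h_1)$ has a filling.

\begin{lemma}
\label{lem:normal}
The elements $h\sim0$ form the preimage of a normal subgroup $\calN(V)\subset\calG(V)$.
\end{lemma}

\begin{proof}
The gauge transformation by $\varphi^h_\theta$ takes $0$ to $h\,d\theta$, and $A(h_0,h_1)$ to $A(h\#h_0,h\#h_1)$.
So $\sim$ is reflexive and left invariant.
It is symmetric by reflecting the square, and transitive by stacking two squares.
Hence $\{h\sim0\}$ is a subgroup.
If $\varphi^{h_r}_1$ does not depend on $r$, and $h_r$ is stationary near $r=0,1$, then the gauge transform of $0$ by $\varphi^{h_r}_\theta$ differs from $A(h_0,h_1)$ on a compact set only.
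So $h_0\sim h_1$.
Finally, gauge transformations independent of $(\theta,r)$ show that $h\sim0$ implies $\psi_*h\sim0$.
This is normality.
\end{proof}

Fillings will be obtained by spinning hypersurfaces.
Let $I$ be an open interval with coordinate $r$.
A \emph{plug} is a hypersurface $\Sigma\subset V_I$ which is joined to the zero section by a compactly supported isotopy through hypersurfaces transverse to the contact distribution.
Let $Z$ span its characteristic line field.
The restriction $\alpha_\Sigma$ of the contact form satisfies $\mathcal L_Z\alpha_\Sigma=\nu\alpha_\Sigma$ for some function $\nu$.
A function $u$ on $\Sigma$ is \emph{basic} if $Z(u)=\nu u$.
The Hamiltonian of a contact vector field tangent to $\Sigma$ is basic.
Under contact embeddings, functions on $\Sigma$ are transported like Hamiltonians.

We regard $(0,1)$ as an arc of $\bbS^1$.
For a smooth family $u_\theta$ of functions on $\Sigma$, $\theta\in\bbS^1$, let
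\[
N(\Sigma,u):=\{(\theta,u_\theta(y),y):y\in\Sigma\}\subset T^*\bbS^1\times V_I=V_{\bbS^1\times I}.
\]
A line field $\ell$ along $\Sigma$, contained in the contact distribution and transverse to $\Sigma$, gives the polarization $\langle\partial_{p_\theta}\rangle\oplus\ell$ of $N(\Sigma,u)$.
We always take $\ell$ vertical outside a compact set.

\begin{lemma}
\label{lem:spin}
Let $h\in\calP(V)$ and let $\Sigma$ be a plug.
Assume that $u_\theta=h_\theta$ near the upper end of $I$, and that $u_\theta=0$ near the lower end and outside a compact subset of $V$.
\begin{enumerate}
\item $N(\Sigma,u)$ is regular coisotropic over every open subset of $\Sigma$ on which all the $u_\theta$ are basic.
\item If, for some $\ell$, a compactly supported polarized isotopy takes $N(\Sigma,u)$ to a regular coisotropic submanifold, then $h\sim0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The contact form restricts to $\alpha_\Sigma+u_\theta d\theta$.
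The vector field $Z$ lies in its kernel and preserves it up to a factor.
So the kernel descends locally to $\bbS^1\times V'$, where $V'\subset\Sigma$ is a contact transversal of dimension $q$.
There the curvature has rank exactly $2m$.

(2) The isotopy defining the plug, a linear interpolation of the functions $u_\theta$, and the contractibility of the space of line fields $\ell$ give a compactly supported polarized isotopy from the graph of $\rho(r)h_\theta d\theta$ over the annulus $\bbS^1\times I$ to $N(\Sigma,u)$.
Thus this connection has a filling.
Now take a rectangle, relatively compact in the square, which contains $\supp\rho'\times\supp_\theta h$ in its interior.
Join its two $\theta$-ends by a strip running below it, in the region where $A(0,h)=0$.
We get an embedded annulus on which $A(0,h)$ is the connection just considered, and outside which its graph is already coisotropic.
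\end{proof}

\subsection{An example of a filling}

On $W:=\bbC^m\times T^*\bbS^1$, with coordinates $(w,t,\mu)$, consider the Liouville form $\lambda=\lambda_0+\mu\,dt$.
The Liouville action $c\cdot(w,t,\mu)=(\sqrt c\,w,t,c\mu)$ of $\bbR_+$ is free outside the circle $\gamma=\{w=0,\ \mu=0\}$.
Let $T:=\{|w|^4+\mu^2=1\}$.
It is a closed manifold of dimension $q$ with contact form $\alpha_T=\lambda|_T$, and $W\setminus\gamma=T\times\bbR_+$ with $\lambda=c\,\alpha_T$.
The function $\mu$ generates the rotations of $T$ in $t$.
Fix a smooth function $\sigma\colon(0,1)\to[0,1]$, equal to $0$ on $(0,\frac14]$ and to $1$ on $[\frac34,1)$.

\begin{lemma}
\label{lem:rotation}
For every $\tau\in\bbR$ we have $\tau\sigma'(\theta)\mu\sim0$ in $\calP(T)$.
\end{lemma}

\begin{proof}
Let $\bbR_+$ act on $T^*I$ by scaling $p$.
Then $T_I$ is an open subset of the contact manifold
\[
\widehat T:=\bigl((W\times T^*I)\setminus\{w=0,\ \mu=p=0\}\bigr)/\bbR_+ ,
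\]
whose contact structure is defined by $\lambda+p\,dr$.
Its complement consists of the two cylinders $Y_\pm=\{w=0,\ \mu=0,\ \pm p>0\}$.

Choose functions $a,b\ge0$ on $I$ with $a+b>0$, such that $(a,b)=(1,0)$ outside a compact set and $a=0$ on an open subinterval $I_0$.
For $s\in[0,1]$ set $a_s=1-s+sa$, $b_s=sb$ and
\[
\Sigma_s:=\{a_s(r)\,p=b_s(r)\,\mu\}\subset\widehat T .
\]
Writing $(\mu,p)=c\,(a_s,b_s)$, the form $\lambda+p\,dr$ restricts to $\lambda_0+c\,(a_sdt+b_sdr)$.
This does not vanish unless $w=0$ and $c=0$.
So the $\Sigma_s$ are transverse to the contact distribution.
They agree with the zero section $\Sigma_0$ of $T_I$ outside a compact set.

Rotations in $t$ preserve $\Sigma_1$, so $\mu$ is basic on it.
Over $I_0$ we have $\mu=0$ on $\Sigma_1$.
Therefore the function $u$ which equals $\mu$ above the midpoint of $I_0$, and $0$ below it, is smooth and basic on $\Sigma_1$.

The hypersurface $\Sigma_1$ meets $Y_\pm$, so we push these cylinders away.
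In the chart $p=1$ the contact form is $dr+\mu\,dt+\lambda_0$.
Substitute $w_1=e^{it}\zeta$ and $\mu'=\mu+\frac12|\zeta|^2$.
The form keeps its shape, with $(\mu',\zeta)$ in place of $(\mu,w_1)$, and so do the equations of $Y_+$.
Choose $\varepsilon\in C_c^\infty(I)$ positive on $\{a=0\}$.
Along $\{\operatorname{Im}\zeta=0\}$, the contact vector field of $\varepsilon(r)\operatorname{Im}\zeta$ is $-\varepsilon(r)\partial_{\operatorname{Re}\zeta}$.
Cutting off this Hamiltonian away from the track of $Y_+$, we get a contact isotopy $\psi_s$, compactly supported in the chart, such that
\[
\psi_s(Y_+)\subset\{\mu=-\tfrac12s^2\varepsilon(r)^2\}.
\]
On $\Sigma_s$, in this chart, we have $\mu>0$ if $a_s(r)>0$, and $\mu=0$ otherwise.
The second case requires $s=1$ and $a(r)=0$, hence $\varepsilon(r)>0$.
Thus $\psi_s(Y_+)\cap\Sigma_s=\emptyset$ for all $s$.
In the disjoint chart $p=-1$ we have $\mu\le0$ on $\Sigma_s$, and the substitution $w_1=e^{-it}\zeta$, $\mu'=\mu-\frac12|\zeta|^2$ treats $Y_-$ in the same way.
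Let $\psi_s$ now denote the product of the two isotopies.

All the hypersurfaces $\psi_s^{-1}(\Sigma_s)$ lie in $T_I$.
So $\psi_1^{-1}(\Sigma_1)$ is a plug, and it carries a basic function $\tilde u$, transported from $u$, which equals $\mu$ near the upper end and $0$ near the lower end.
Apply Lemma~\ref{lem:spin} to $\tau\sigma'(\theta)\tilde u$.
\end{proof}

We recall Rybicki's theorem: \emph{for a connected co-oriented contact manifold $B$, the group $\calG(B)$ is perfect} (\cite{Ry}; cf.~also~\cite{CM} for its use in the universal cover).

\begin{lemma}
\label{lem:ball}
Let $B\subset T$ be an open ball which is displaced by a rotation in $t$.
Then $h\sim0$ in $\calP(T)$ for every $h\in\calP(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rotation}, some $R\in\calN(T)$ displaces $B$.
Let $a,b\in\calG(T)$ be represented by paths supported in $B$.
Then $Ra^{-1}R^{-1}$ is represented by a path supported in $R(B)$, so it commutes with $a$ and $b$.
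Hence $[a,b]=[[a,R],b]\in\calN(T)$.
These commutators generate the image of $\calG(B)$.
\end{proof}

\subsection{Fillings in Euclidean space}

\begin{proposition}
\label{prop:filling}
Every $h\in\calP(\bbR^q)$ satisfies $h\sim0$.
\end{proposition}

\begin{proof}
We build a plug whose leaves carry the hole into a copy of $T$, where Lemma~\ref{lem:ball} applies.
Consider $\bbR\times T^*\bbS^1\times\bbC^{m-1}$, with coordinates $(z,t,\mu,w')$ and contact form $dz+\mu\,dt+\lambda_0$.
By the isotropic neighborhood theorem~\cite[Section~2.5]{Ge}, the circle $\{z=\mu=0,\ w'=0\}$ has a neighborhood $V$ contactomorphic to an open subset of $\bbR^q$.
Let $v_0$ be the point $t=0$ of this circle.
Compactly supported contactomorphisms of $\bbR^q$ move any compact set into any neighborhood of $v_0$.
So it suffices to find a ball $B\subset V$ around $v_0$ such that $h\sim0$ in $\calP(V)$ for all $h\in\calP(B)$.

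\smallskip\noindent\emph{Step 1: a hypersurface with a sink.}
Let $I=(-2,2)$.
Choose $\vartheta\in C_c^\infty(I)$ with $0\le\vartheta<\pi/2$ for $r>0$, and $\cot\vartheta(r)=r/2$ near $r=0$.
Choose a cutoff $\chi(p^2+z^2,\mu,w')$ with small support, equal to $1$ near the origin and independent of $\mu$ near $\mu=0$.
On $V_I$ put
\[
F_s:=p\cos(s\vartheta\chi)+z\sin(s\vartheta\chi),\qquad \Sigma_s:=\{F_s=0\},\qquad s\in[0,1].
\]
The function $F_s$ is the composition of $p$ with a diffeomorphism rotating the $(p,z)$-planes.
So $\Sigma_s$ is a compactly supported, $t$-invariant isotopy of the zero section.
It may have \emph{singular points}, at which it is tangent to the contact distribution.

Set $z':=z+rp/2$ and $w:=(w',p+ir)$.
The contact form becomes $dz'+\lambda$ on an open subset of $\bbR\times W$.
In a neighborhood $\calU$ of the circle $\{0\}\times\gamma$ we have $\Sigma_1=\{z'=0\}$.
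There the characteristic leaves are the rays $\{y\}\times(0,c_0)\subset T\times\bbR_+$, and all of them converge to $\gamma$.

Consider the arc $\{r>0,\ p=0\}\times\{v_0\}$.
Along it, the contact form is $dz$ and $T\Sigma_1=\ker(\cos\vartheta\,dp+\sin\vartheta\,dz)$, with $\cos\vartheta\neq0$.
So the arc contains no singular points, and $dp$ vanishes on the intersection of $T\Sigma_1$ with the contact distribution.
Hence the arc is a characteristic leaf.
It runs from the upper end of $I$ into one of the rays.
Following nearby leaves, we get a contact embedding of a small ball $B\ni v_0$ in $T$.
Shrink $B$ so that its image is displaced by a rotation.

\smallskip\noindent\emph{Step 2: room near the sink.}
Let $h\in\calP(B)$, and let $h^T\in\calP(T)$ be its push-forward.
By Lemma~\ref{lem:ball}, $A(0,h^T)$ has a filling.
Identify the $r$-side of its square with $I'=(-2,-1)$, with cotangent coordinates $(\tilde r,\tilde p)$.
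Let $L\subset T_{I'}$ be a compact neighborhood of the projection of the support of the filling, and of $T\times\supp\rho'$.

Let $R_f$ denote the time $f$ Reeb flow of $\alpha_T$.
For $\delta>0$, define a map from $T_{I'}$ to $\bbR\times T\times\bbR_+\subset\bbR\times W$ by
\[
e_\delta(y,\tilde r,\tilde p):=\bigl(z'=\delta\tilde p,\ \ R_{\tilde r\tilde p}(y),\ \ c=-\delta/\tilde r\bigr).
\]
It is an embedding, and
\[
e_\delta^*(\alpha_T+c^{-1}dz')=\alpha_T+d(\tilde r\tilde p)-\tilde r\,d\tilde p=\alpha_T+\tilde p\,d\tilde r .
\]
So it is a contact embedding, and the preimage of $\{z'=0\}$ is the zero section.
Fix $\delta$ so small that $e_\delta$ maps $L$ and the zero section into $\calU$, below the level $c_0$.

Extend $h_\theta$ from the upper end of $\Sigma_1$ to a basic function on the union of the leaves through $B$.
On the zero section of $T_{I'}$ this extension is $h^T_\theta$.
Multiply it by $\rho(\tilde r)$ there, and by $0$ on the parts of the leaves closer to $\gamma$.
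Extending by zero, we obtain smooth functions $u_\theta$ on $\Sigma_1$.
Their supports avoid the singular points, and they are basic outside $e_\delta(T\times\supp\rho')$.

\smallskip\noindent\emph{Step 3: removal of the singular points.}
The set of pairs $(s,y)$ with $y$ singular in $\Sigma_s$ is compact and $t$-invariant.
It is empty for $s=0$, and for $s=1$ it avoids $e_\delta(L)$ and the supports of the $u_\theta$.
Choose a smooth family $\chi_s$ of $t$-invariant cutoffs, equal to $1$ near this set, with $\chi_0=0$, and with $\chi_1$ vanishing near $e_\delta(L)$ and near those supports.
For small $\varepsilon>0$, let $\Sigma'_s$ be the zero set of
\[
F'_s:=F_s(z+\varepsilon\mu\chi_s,\,t,\mu,w',r,p).
\]
At a singular point of $\Sigma_s'$, the form $dF'_s$ is a non-zero multiple of the contact form.
Since $F'_s$ does not depend on $t$, the $dt$-component gives $\mu=0$.
On $\{\mu=0\}$ we have
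\[
F'_s=F_s,\qquad\partial_\mu F_s=0,\qquad dF'_s=dF_s+\varepsilon\chi_s\,\partial_zF_s\,d\mu .
\]
The contact form has no $d\mu$-component.
So the point is singular in $\Sigma_s$, and $\chi_s\,\partial_zF_s=0$ there.
This is absurd, because at a singular point of $\Sigma_s$ we have $\chi_s=1$ and $\partial_zF_s\neq0$.
Hence $\Sigma'_1$ is a plug.

The functions $u_\theta$ extend by zero to $\Sigma_1'$.
By Lemma~\ref{lem:spin}(1), $N(\Sigma'_1,u)$ is regular coisotropic outside $T^*\bbS^1\times e_\delta(T\times\supp\rho')$.
In $T^*\bbS^1\times e_\delta(L)$ it is the graph of $A(0,h^T)$.
Choose $\ell=\langle\partial_{\tilde p}\rangle$ there, and insert the filling of Step~2.
Lemma~\ref{lem:spin}(2) gives $h\sim0$.
\end{proof}

\subsection{Small fillings}

Proposition~\ref{prop:filling} gives no bound on the support of the filling.
We obtain one from Baire's theorem and scaling.
View $\bbR^q$ as the Heisenberg group, so that left translations preserve $\alpha_0$.
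The automorphisms $\Delta_\delta(w,z)=(\delta w,\delta^2z)$ multiply $\alpha_0$ by $\delta^2$.
Fix a left invariant Riemannian metric, and let $|v|$ be the distance of $v$ from the origin.
For a closed ball $K\subset\bbR^q$, let $\calP_K\subset\calP(\bbR^q)$ consist of the functions supported in $[\frac14,\frac34]\times K$.
With the $C^\infty$-topology and the product $\#$, this is a Polish group.

\begin{lemma}
\label{lem:baire}
There are a neighborhood $\calU$ of $0$ in $\calP_K$ and a constant $C$ such that, for every $h\in\calU$, the connection $A(0,h)$ has a filling supported in $\{|p|\le C,\ |v|\le C\}$.
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ consist of those $h\in\calP_K$ with $\|h\|_{C^1}\le j$ for which $A(0,h)$ has a filling supported in the compact set $\{|p|\le j,\ |v|\le j,\ (\theta,r)\in[\frac1j,1-\frac1j]^2\}$.
The pairs formed by $h$ and such a filling make up a Borel subset of a Polish space of smooth maps.
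So $\mathcal F_j$ is analytic, and has the Baire property~\cite[Theorem~21.6]{Ke}.
By Proposition~\ref{prop:filling} the $\mathcal F_j$ cover $\calP_K$, so one of them is non-meagre.
Pettis' theorem~\cite[Theorem~9.9]{Ke} says that, for this $j$, the set $\mathcal F_j^{-1}\#\mathcal F_j$ contains a neighborhood $\calU$ of $0$.

Let $h\in\calU$, so that $h_1\#h=h_2$ with $h_1,h_2\in\mathcal F_j$.
Stacking the reflected filling of $A(0,h_1)$ and the filling of $A(0,h_2)$, we fill $A(h_1,h_2)$ within bounds depending only on $j$ and $K$.
The gauge transformation by $(\varphi^{h_1})^{-1}$ turns this into a filling of $A(0,h)$.
It is supported over $K$, and the logarithm of its conformal factor is bounded by $\|\partial_zh_1\|_{C^0}\le j$.
By~\eqref{eq:gauge} it changes the bounds by a controlled amount.
\end{proof}

\begin{lemma}
\label{lem:small}
Let $H\in C_c^\infty(\bbR^q)$, and let $O$ be a neighborhood of $\supp H$.
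There is a constant $C$ such that, for all small enough $|\tau|$, the connection $\tau H\rho(r)\,d\sigma(\theta)$ has a filling supported in $\{|p|\le C|\tau|,\ v\in O\}$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\bbR^q$ be a cocompact lattice.
Choose $\chi\in C_c^\infty(\bbR^q)$ whose left translates $\chi_\lambda$, $\lambda\in\Lambda$, form a partition of unity.
Let $K$ be a closed ball containing the $1$-neighborhood of $\supp\chi$, and let $\calU$ and $C_0$ be given by Lemma~\ref{lem:baire}.
Enlarge $C_0$ so that $K\subset\{|v|\le C_0\}$.
Split $\Lambda$ into finitely many classes $\Lambda_1,\dots,\Lambda_l$, in each of which distinct points are at distance greater than $2C_0$.

For $\tau_0>0$ and $0<\delta\le1$, put $\widetilde H:=\pm\tau_0\,H\circ\Delta_\delta$, and
\[
h^c:=\sigma'(\theta)\sum_{\lambda\in\Lambda_1\cup\dots\cup\Lambda_c}\chi_\lambda\widetilde H,\qquad c=0,\dots,l .
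\]
The left invariant derivatives of $h^c$ of each order are $O(\tau_0)$, uniformly in $\delta$.
We have
\[
(h^{c-1})^{-1}\#h^c=\sum_{\lambda\in\Lambda_c}h_\lambda,\qquad h_\lambda:=\bigl(\varphi^{h^{c-1}}\bigr)^{-1}_*\bigl(\sigma'\chi_\lambda\widetilde H\bigr),
\]
and only finitely many $h_\lambda$ are non-zero.
Fix $\tau_0$ small, independently of $\delta$.
Then the flows $\varphi^{h^c}$ move points by less than $1$, and the translate of each $h_\lambda$ by $\lambda^{-1}$ lies in $\calU$.
So each non-zero $A(0,h_\lambda)$ has a filling supported in $\{|p|\le C_0,\ \operatorname{dist}(v,\lambda)\le C_0\}$.
For $\lambda\in\Lambda_c$ these supports are disjoint, and together the fillings fill $A(0,\sum h_\lambda)$.
The gauge transformation by $\varphi^{h^{c-1}}$ gives a filling of $A(h^{c-1},h^c)$.
Stacking these $l$ fillings, we fill $A(0,\sigma'\widetilde H)$ with support in
\[
\{|p|\le C_1,\ \operatorname{dist}(v,\supp\widetilde H)\le C_1\},
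\]
where $C_1$ does not depend on $\delta$.

Now apply the contactomorphism $(x,p,v)\mapsto(x,\delta^2p,\Delta_\delta v)$.
It takes the connection $A(0,\sigma'\widetilde H)$ to $\tau H\rho\,d\sigma$, with $\tau=\pm\tau_0\delta^2$.
The support of the filling goes into $\{|p|\le C_1|\tau|/\tau_0\}$, and it lies over $O$ if $\delta$ is small.
\end{proof}

\begin{proposition}
\label{prop:graph}
Let $H\in C_c^\infty(\bbR^q)$, and let $a$ be a compactly supported $1$-form on $\bbR^2$.
Let $\calW$ be a neighborhood of the part of $\Gamma(Ha)$ lying over $\supp a\times\supp H$.
Then the connection $Ha$ has a filling supported in $\calW$.
\end{proposition}

\begin{proof}
Let $F$ be a function on an open subset of $\bbR^2$, and let $g_x$ be the time $F(x)$ flow of $-X_H$.
Since $(g_x)_*H=H$, the corresponding gauge transformation is
\begin{equation}
\label{eq:abelian}
(x,p,v)\longmapsto\bigl(x,\ e^\kappa p+H(v')\,dF,\ v'\bigr),\qquad v'=g_x(v),
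\end{equation}
and it takes $Hb$ to $H(b+dF)$, for every $1$-form $b$.
In particular $\Gamma(Hb)$ is regular coisotropic wherever $db=0$.

Tile $\bbR^2$ by squares $Q$ of side $s$.
Let $\chi_Q$ be a partition of unity, with $\chi_Q$ supported inside the concentric square $3Q$.
Set $\tau_Q:=\int\chi_Qda=O(s^2)$.
Identify $Q$ affinely with the unit square so that $\int_Qd\rho\wedge d\sigma=1$.
The $2$-form $\tau_Q\,d\rho\wedge d\sigma-\chi_Qda$ is supported in $3Q$, is bounded independently of $s$, and has integral zero.
Integrating in the two coordinate directions, we find a primitive $c_Q$ of it, supported in $3Q$, with $|c_Q|=O(s)$.
We take $c_Q=0$ if $\chi_Qda=0$.
Then $b:=a+\sum c_Q$ satisfies
\[
|b-a|=O(s),\qquad db=\sum_Q\tau_Q\,d\rho\wedge d\sigma ,
\]
and $b-a$ is supported within distance $O(s)$ of $\supp a$.
For small $s$, the linear isotopy from $\Gamma(Ha)$ to $\Gamma(Hb)$ is therefore supported in $\calW$.

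On each square we have $b=\tau_Q\rho\,d\sigma+dF_Q$, where $|dF_Q-a|=O(s)$ and we can take $|F_Q|=O(s)$.
By Lemma~\ref{lem:small}, the connection $\tau_QH\rho\,d\sigma$ has a filling over the interior of $Q$.
In the coordinates of $\bbR^2$, it is supported where $|p|=O(|\tau_Q|/s)=O(s)$, and over a prescribed neighborhood of $\supp H$.
Apply~\eqref{eq:abelian} with $F=F_Q$, noting that $\kappa=O(s)$.
We obtain a filling of $Hb$ over $Q$, supported where $|p-Ha|=O(s)$.
Do this in the finitely many squares with $\tau_Q\neq0$.
For small $s$ all the supports lie in $\calW$.
\end{proof}

\section{Existence of regular coisotropic submanifolds}
\label{sec:existence}

\subsection{Realization of formal coisotropic embeddings}

Let $(M,\xi)$ be a contact manifold of dimension $2n+1$, and let $S$ be a closed manifold of dimension $d=2n+1-k$, with $3\le k\le n-1$.
Thus $d=q+k$, with $q=2(n-k)+1\ge3$.
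Let $(f,F_s)$ be a formal coisotropic embedding of $S$, and suppose that the structure it induces is homotopic to a precontact structure.
We deform $(f,F_s)$, in four steps, into a regular coisotropic embedding.

\smallskip\noindent\emph{Step 1: passing to the thickening.}
Composing $F_1$ with a path of automorphisms of $TS$, we may assume that it induces a precontact structure.
Let $(U,\xi_0)$ be the contact thickening, taken as a tubular neighborhood of $S$.
By the linear version of the coisotropic neighborhood theorem, $F_1$ extends to an isomorphism $TU|_S\to f^*TM$ preserving contact hyperplanes and curvature forms.
By homotopy lifting, $F_s$ extends to a path of isomorphisms.
Extend $f$ to an embedding of $U$ whose differential along $S$ is the initial point of this path, and extend the path over $U$.
We get a formal contact embedding $(f,J_s)$ of $(U,\xi_0)$ which, together with the inclusion $S\subset U$, gives back the class of $(f,F_s)$.

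It now suffices to deform $(f,J_s)$, and to move $S$ by a polarized isotopy of $(U,\xi_0)$, so that at the end $S$ is regular coisotropic for $\xi_0$ and $(f,J_s)$ is holonomic near it.
At each stage, $\Omega$ denotes an open set on which the current formal contact embedding is holonomic.

\smallskip\noindent\emph{Step 2: the complement of finitely many cubes.}
Cover $S$ by compact sets $E_1,\dots,E_l$, each contained in a chart in which $(U,S)$ is an open part of $(\bbR^q)_{\bbR^k}$ and of its zero section $\bbR^k\times\bbR^q$.
By a \emph{cube} we mean an open cell of an affine grid, in one of these charts, none of whose facets contains the direction $\bbR^k$.

The facets of a cube are thin.
Indeed, a facet lies in a hyperplane $\{L(x,v)=c\}$ with, say, $\partial L/\partial x_1\neq0$.
The submanifold $Y=\{L=c,\ p_1=0\}$ has codimension $2$ and carries the contact form $\alpha_0+\sum_{j\ge2}p_jdx_j$.
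The facet has codimension $k-1$ in $Y$.

We claim that, for each $i$, we can find finitely many disjoint cubes and arrange that $\Omega$ contains their boundaries, as well as the part of $E_1\cup\dots\cup E_i$ not covered by them.
Suppose this done for $i-1$.
The set $Z$ of the points of $E_i$ which lie neither in $\Omega$ nor in an old cube is compact, and it is disjoint from the closures of the old cubes.
Take finitely many cubes of a fine grid in the $i$-th chart, with closures disjoint from those of the old cubes, such that the union $P$ of their closures is a neighborhood of $Z$ in $S$.
Let $E$ be the union of the boundaries of the old cubes and of the part of $E_1\cup\dots\cup E_i$ lying outside the old cubes and the interior of $P$.
It is a compact subset of $\Omega$.
Apply Proposition~\ref{prop:thin} to the new facets one after the other, relative to $E$ and to the facets already treated.
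This proves the claim.

The facets of a grid can be sorted into at most $3^dd$ families of pairwise disjoint ones.
Treating one family at a time, we change $f$ by at most $3^ddl$ diffeotopies, each supported in a disjoint union of sets as small as we like.
So this step is $C^0$-small.
At its end, $\Omega$ contains the complement in $S$ of finitely many small disjoint cubes $Q$.
Choose small disjoint open sets $U_Q\subset U$ with $U_Q\cap S=Q$.

\smallskip\noindent\emph{Step 3: the cores of the cubes.}
The \emph{core} $Q\setminus\Omega$ is a compact subset of $Q$.
The projection of $Q$ to $\bbR^q$ has convex fibers, so it has a smooth section.
By contracting along the fibers, a fiber preserving diffeomorphism of $Q$ moves the core into an arbitrarily thin tube around this section.
Moreover $\bbS^{k-2}\times\bbR^2$ embeds in $\bbR^k$ with image containing any given ball.
Hence there are an open set $O\subset\bbR^q$ and an open embedding
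\[
\bbS^{k-2}\times\bbR^2\times O\longrightarrow Q,
\]
commuting with the projections to $\bbR^q$, whose image contains the core.
It preserves the precontact form $\alpha_0$.
By uniqueness of thickenings, it extends to a contact embedding into $U_Q$ of a neighborhood of the zero section of $T^*\bbS^{k-2}\times O_{\bbR^2}$.
We work in this model.

Choose compact polyhedra $K_1\subset\bbR^2$ and $K_2\subset O$ such that the core lies in the interior of $\bbS^{k-2}\times K_1\times K_2$.
Choose a compactly supported $1$-form $a$ on $\bbR^2$, equal to $x_2dx_1$ near $K_1$, and $H\in C_c^\infty(O)$, equal to $1$ near $K_2$.
Let $S_\varepsilon$ be obtained from $S$ by replacing, in each cube, the zero section by $\bbS^{k-2}\times\Gamma(\varepsilon Ha)$.
The vertical polarizations give a polarized isotopy from $S$ to $S_\varepsilon$.
Let $X_Q\subset S_\varepsilon$ be the part lying over $\bbS^{k-2}\times K_1\times K_2$.
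Fix $\varepsilon>0$ so small that the closure $E$ of $S_\varepsilon\setminus\bigcup X_Q$ lies in $\Omega$.

The set $X_Q$ is thin.
Indeed it lies in
\[
Y=T^*\bbS^{k-2}\times\{p=\varepsilon x_2dx_1\}\times O .
\]
This submanifold has codimension $2$ and trivial normal bundle.
It carries the contact form given by the sum of $\alpha_0+\varepsilon x_2dx_1$ and the canonical form of $T^*\bbS^{k-2}$.
The codimension of $X_Q$ in $Y$ is $k-2\ge1$.
Apply Proposition~\ref{prop:thin} to each $X_Q$, relative to $E$ and with support in $U_Q$.
Now $\Omega$ contains the whole of $S_\varepsilon$.

\smallskip\noindent\emph{Step 4: restoring coisotropy.}
In each cube, choose a neighborhood $\calW\subset O_{\bbR^2}$ of the part of $\Gamma(\varepsilon Ha)$ over $\supp a\times\supp H$, such that $\bbS^{k-2}\times\calW$ lies in the model and in $\Omega$.
By Proposition~\ref{prop:graph}, $\varepsilon Ha$ has a filling supported in $\calW$.
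Take its product with the zero section of $T^*\bbS^{k-2}$, polarized by the fibers.
We obtain a polarized isotopy from $S_\varepsilon$ to a submanifold $S'\subset\Omega$ which is regular coisotropic for $\xi_0$.
Since $f$ is a contact embedding on $\Omega$, the submanifold $f(S')$ is regular coisotropic in $M$, and its formal structure is the tautological one.
Steps~3 and~4 move points only within the small disjoint sets $U_Q$, so they are $C^0$-small too.

\smallskip
Conversely, a homotopy of formal coisotropic embeddings gives a homotopy of the induced structures.
We have therefore proved our main result.

\begin{theorem}
\label{thm:main}
Let $(M,\xi)$ be a contact manifold of dimension $2n+1$, and let $S$ be a closed manifold of dimension $2n+1-k$, with $3\le k\le n-1$.
A formal coisotropic embedding $(f,F_s)$ of $S$ in $M$ is homotopic, through formal coisotropic embeddings, to a regular coisotropic embedding iff the almost precontact structure it induces is homotopic to a precontact structure.
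In this case the homotopy can be chosen so that the underlying embeddings stay arbitrarily $C^0$-close to $f$.
\end{theorem}

\subsection{Consequences}

We keep the assumption $3\le k\le n-1$.

\begin{corollary}
\label{cor:density}
Let $S\subset M$ be a closed regular coisotropic submanifold of codimension $k$.
Every embedding of $S$ which is smoothly isotopic to the inclusion is a $C^0$-limit of regular coisotropic embeddings in the same isotopy class.
This applies in particular to every section of a tubular neighborhood of $S$.
\end{corollary}

\begin{proof}
By homotopy lifting, the isotopy is covered by a homotopy of formal coisotropic embeddings starting at the inclusion.
Apply Theorem~\ref{thm:main} to its endpoint.
\end{proof}

This contrasts with limits of \emph{ambient} contactomorphisms.
In cosphere bundles, and with bounded conformal factors, such limits are known to preserve coisotropy~\cite{AIKL}.

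\begin{corollary}
\label{cor:independence}
Let $\xi_0$ and $\xi_1$ be contact structures on $M$ which are homotopic as almost contact structures.
Every closed regular coisotropic submanifold of $(M,\xi_0)$ of codimension $k$ can be moved, by an arbitrarily $C^0$-small isotopy, to a regular coisotropic submanifold of $(M,\xi_1)$.
\end{corollary}

\begin{proof}
The identity and the homotopy form a formal contact embedding.
It turns the submanifold into a formal coisotropic embedding in $(M,\xi_1)$ which induces the original precontact structure.
\end{proof}

\begin{corollary}
\label{cor:products}
Let $B$ be a closed manifold of dimension $q\ge3$ with a contact form $\alpha_B$.
Let $F\subset\bbC^k$ be a closed totally real submanifold of dimension $k\ge3$.
Then $B\times F$ is $C^0$-approximated by regular coisotropic embeddings in $(B\times\bbC^k,\alpha_B+\lambda_0)$.
In particular, for every closed orientable $3$-manifold $F$ and every odd $q\ge3$, the manifold $\bbS^q\times F$ embeds as a regular coisotropic submanifold in every contact manifold of dimension $q+6$.
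\end{corollary}

\begin{proof}
Totally real planes deformation retract onto Lagrangian ones.
So $TF$ is homotopic to a Lagrangian subbundle $L$, and $TB\oplus L$ is regular coisotropic.
The induced structure is given by $\alpha_B+\lambda_0|_L$ and $d\alpha_B$.
Scaling $\lambda_0|_L$ to zero, we reach the precontact structure pulled back from $B$, and Theorem~\ref{thm:main} applies.
For the last claim, every closed orientable $3$-manifold has a totally real embedding in $\bbC^3$~\cite{Fo}, which we may rescale to be small.
The standard contact $\bbS^q\subset\bbS^{q+6}$ has trivial normal bundle and misses a point, so a neighborhood of it embeds in any Darboux ball.
\end{proof}

\begin{remark}
\label{rem:integral}
Theorem~\ref{thm:main} becomes false if the precontact structure is prescribed, or if the reduction of an integral submanifold is.
Let $B$ be an overtwisted $3$-manifold, contact embedded in the standard $\bbS^{3+2k}$ with trivial normal bundle, and let $F$ be as in Corollary~\ref{cor:products}.
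Then $B\times F$ has regular coisotropic embeddings in the sphere.
None of them induces the integral precontact structure pulled back from $B$.
Otherwise the product of an overtwisted disk with $F$ would be a plastikstufe, and the standard sphere contains none~\cite{Ni}.
\end{remark}

\begin{remark}
The bound $k\le n-1$, i.e.~$m\ge1$, provides the coordinate $w_1$ used to displace $Y_\pm$ in Lemma~\ref{lem:rotation}.
The bound $k\ge3$ is needed for $X_Q$ to be thin.
For $k=2$, the set $X_Q$ is a full-dimensional piece of a contact submanifold of codimension $2$, and Proposition~\ref{prop:thin} does not apply to it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIKL} T.~Asano, Y.~Ike, C.~Kuo and W.~Li, \emph{$C^0$-rigidity of Legendrians and coisotropics via sheaf quantization}, arXiv:2510.01746.

\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. \textbf{215} (2015), 281--361.

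\bibitem{CP} R.~Cardona and F.~Presas, \emph{An $h$-principle for embeddings transverse to a contact structure}, arXiv:2211.03713.

\bibitem{CM} S.~Courte and P.~Massot, \emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. \textbf{48}, Amer. Math. Soc., 2002.

\bibitem{EM09} Y.~Eliashberg and N.~Mishachev, \emph{Wrinkled embeddings}, in: Foliations, geometry, and topology, Contemp. Math. \textbf{498} (2009), 207--232.

\bibitem{Fo} F.~Forstneri\v c, \emph{On totally real embeddings into $\bbC^n$}, Expo. Math. \textbf{4} (1986), 243--255.

\bibitem{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{GT} S.~Geudens and A.~G.~Tortorella, \emph{A rigidity result for coisotropic submanifolds in contact geometry}, arXiv:2401.06572.

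\bibitem{Gr85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Gr86} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{HH} K.~Honda and Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. \textbf{156}, Springer, 1995.

\bibitem{LS} F.~Laudenbach and J.-C.~Sikorav, \emph{Hamiltonian disjunction and limits of Lagrangian submanifolds}, Int. Math. Res. Not. (1994), no.~4, 161--168.

\bibitem{LOTV} H.~V.~L\^e, Y.-G.~Oh, A.~G.~Tortorella and L.~Vitagliano, \emph{Deformations of coisotropic submanifolds in Jacobi manifolds}, J. Symplectic Geom. \textbf{16} (2018), 1051--1116.

\bibitem{Lo} F.~Loose, \emph{The tubular neighborhood theorem in contact geometry}, Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998), 129--147.

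\bibitem{Mo} A.~Mori, \emph{The Reeb foliation arises as a family of Legendrian submanifolds at the end of a deformation of the standard $S^3$ in $S^5$}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 67--70.

\bibitem{Mu} E.~Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem{Ni} K.~Niederkr\"uger, \emph{The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. \textbf{6} (2006), 2473--2508.

\bibitem{OP} Y.-G.~Oh and J.-S.~Park, \emph{Deformations of coisotropic submanifolds and strong homotopy Lie algebroids}, Invent. Math. \textbf{161} (2005), 287--360.

\bibitem{Ry} T.~Rybicki, \emph{Commutators of contactomorphisms}, Ann. Global Anal. Geom. \textbf{38} (2010), 231--257.

\bibitem{Th} W.~Thurston, \emph{The theory of foliations of codimension greater than one}, Comment. Math. Helv. \textbf{49} (1974), 214--231.

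\bibitem{To} A.~G.~Tortorella, \emph{Rigidity of integral coisotropic submanifolds of contact manifolds}, arXiv:1605.00411.

\bibitem{Za} M.~Zambon, \emph{An example of coisotropic submanifolds $C^1$-close to a given coisotropic submanifold}, Differential Geom. Appl. \textbf{26} (2008), 635--637.

\end{thebibliography}

\end{document}
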